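# A short proof of the $L^p$ domain characterization for $-\Delta+c|x|^{-\alpha}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metafune and Sobajima determined the domain of $-\Delta+c|x|^{-\alpha}$ in $L^p(\mathbb R^N)$ for all $N\ge2$, $0<\alpha<2$, $c\in\mathbb R$ and $1<p<\infty$. We prove their theorem, including generation of an analytic semigroup of angle $\pi/2$, by one argument for all parameters. We parametrize the proposed domain by a Banach space independent of $c$. On this space the operator is a polynomial in $c$ with bounded coefficients. A Neumann series then solves the resolvent equation for small $c$, and a dilation removes the smallness assumption.

## 1. The theorem

Fix $N\ge2$, $0<\alpha<2$ and $1<p<\infty$, and put $\delta=2-\alpha$. Function spaces are complex and are taken over $\mathbb R^N$ unless stated otherwise. The unit ball is denoted by $B$. When $|x|^{-\alpha}u\in L^1_{\rm loc}$, we write
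$$L_cu=-\Delta u+c|x|^{-\alpha}u$$
in the sense of distributions on all of $\mathbb R^N$.

For $c\in\mathbb R$, let $S$ be the selfadjoint operator in $L^2$ associated with the form $\int(|\nabla u|^2+c|x|^{-\alpha}|u|^2)$ on $H^1$. This form is closed and bounded below, by (3) below. Thus
$$D(S)=\{u\in H^1: L_cu\in L^2\},\qquad Su=L_cu .$$

Define
$$I=\{\beta\in\mathbb N_0^N:\ |\beta|\le\alpha-N/p\},\qquad
W_*=\{v\in W^{2,p}:\ \partial^\beta v(0)=0\text{ for all }\beta\in I\}.$$
The set $I$ is $\emptyset$, $\{0\}$ or $\{0,e_1,\dots,e_N\}$. For $\beta\in I$ we have $|\beta|<2-N/p$, so $v\mapsto\partial^\beta v(0)$ is continuous on $W^{2,p}$. Hence $W_*$ is a closed subspace.

For $|\beta|=\ell\in\{0,1\}$, let $m_\ell$ be the least integer $m\ge0$ with $\ell+m\delta\ge\alpha$, and set
$$\phi^c_\beta(x)=x^\beta\sum_{k=0}^{m_\ell}a_{\ell,k}\,c^k|x|^{k\delta},\qquad
a_{\ell,0}=1,\quad a_{\ell,k}=\frac{a_{\ell,k-1}}{k\delta\,(k\delta+N-2+2\ell)}. \tag{1}$$
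Explicitly,
$$a_{\ell,k}=\frac{\Gamma(\nu_\ell)}{\delta^{2k}\,k!\,\Gamma(\nu_\ell+k)},\qquad
\nu_0=\frac{N-\alpha}{2-\alpha},\quad \nu_1=\frac N{2-\alpha}+1 .$$
So near the origin, $\phi_0^c$ and $\phi^c_{e_j}$ are the functions $\phi$ and $\phi_j$ of [MS].

Fix $\eta\in C_c^\infty$ equal to $1$ near $0$, and put
$$D_c=W_*\oplus\operatorname{span}\{\eta\phi^c_\beta:\beta\in I\}. \tag{2}$$
The sum is direct. Indeed, if $u=v+\sum_{\beta\in I} y_\beta\eta\phi^c_\beta$ with $v\in W_*$, then the coefficients that occur are
$$y_0=u(0),\qquad y_{e_j}=\partial_j(u-y_0\eta\phi^c_0)(0).$$
Since $C_c^\infty(\mathbb R^N\setminus\{0\})\subset W_*$, the space $D_c$ is dense in $L^p$ and does not depend on how the functions $\phi_\beta^c$ are cut off away from $0$.

**Theorem** (Metafune–Sobajima). *Let $c\in\mathbb R$. The operators $e^{-zS}$, $\operatorname{Re}z>0$, extend from $L^2\cap L^p$ to an analytic $C_0$-semigroup of angle $\pi/2$ on $L^p$. Its generator $-S_p$ is given by*
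$$D(S_p)=D_c,\qquad S_pu=L_cu .$$
*Explicitly:*

*(i) If $\alpha<N/p$, then $D(S_p)=W^{2,p}$.*

*(ii) If $N/p\le\alpha<N/p+1$, then*
$$D(S_p)=\{v\in W^{2,p}:v(0)=0\}\oplus\operatorname{span}\{\eta\phi^c_0\}\subset W^{1,p}.$$

*(iii) If $N/p+1\le\alpha$, then*
$$D(S_p)=W_0^{2,p}\oplus\operatorname{span}\{\eta\phi^c_0,\eta\phi^c_{e_1},\dots,\eta\phi^c_{e_N}\},$$
*where $W^{2,p}_0$ is the closure of $C_c^\infty(\mathbb R^N\setminus\{0\})$ in $W^{2,p}$.*

## 2. Previous work and what is new

Case (i) goes back to Kato [K] for the Coulomb potential in $L^2(\mathbb R^3)$. For $p<N/2$ it follows from the Rellich inequalities of Okazawa [O] and Davies–Hinz [DH]. As explained in [MS], all of (i) also follows from kernel estimates for Kato class potentials [Si].

The full theorem is due to Metafune and Sobajima [MS, Theorems 6.4, 6.9, 6.10, Proposition 6.5 and Corollary 6.6]. Theirs is the only proof I know of. It has four parts.

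1. Case (i) is treated as a relatively bounded perturbation of $\Delta$.
2. In case (ii), the operator is conjugated by $\phi$. The resulting singular drift is controlled by a Hardy inequality, and the domain is transformed back.
3. In case (iii), the semigroup is obtained by duality. For $N\ge3$, the domain is found by three successive elliptic regularity bootstraps, applied to $u$ and to two remainders of $u$.
4. For $N=2$, a range of exponents remains. It is treated by comparing two other exponents and using a core argument.

**What is new is the proof.** We replace all four parts by one Neumann series and one dilation (Steps 1 and 2 in Section 4). The resolvent is constructed with values in $D_c$. Consequently the hard inclusion $D(S_p)\subset D_c$ needs no regularity argument. There is no conjugation, duality or bootstrap, and $N=2$ is not a special case.

The functions (1) and the computation in Lemma 2 come from [MS, Lemmas 6.2 and 6.7]. Lemma 1 is the additive form of inequalities in [MS, Section 4]. Both lemmas are proved in full below. Treating the coefficients of singular functions as additional unknowns is customary in the theory of conical singularities; see [NP], and [HLNU] for related domain descriptions for inverse-square potentials. Rescaling a large spectral parameter to modulus one is also a standard device.

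Besides elementary functional analysis, we use three textbook facts. None of them involves a potential.

**(F1) Sobolev–Morrey embedding** [AF, Theorem 4.12]. Let $k\in\{1,2\}$ and $0<s<k$. If $s<N/p$, then $W^{k,p}\hookrightarrow L^q$ with $1/q=1/p-s/N$. If $\gamma=s-N/p$ is positive and not an integer, then $W^{k,p}\hookrightarrow C_b^{\lfloor\gamma\rfloor,\gamma-\lfloor\gamma\rfloor}$.

**(F2) The free resolvent.** For $\mu\in\mathbb C\setminus(-\infty,0]$, the operator $\mu-\Delta$ is bijective on tempered distributions. It restricts to isomorphisms $H^1\to H^{-1}$ and $W^{2,p}\to L^p$, by Plancherel's theorem and Mikhlin's multiplier theorem [St, Chapter IV] respectively.

**(F3) Generation** [EN, Theorem II.4.6 and Corollary III.5.5, after a shift]. Let $A$ be a densely defined operator in a Banach space. Suppose that for each $\theta\in(\pi/2,\pi)$ there are $C,R>0$ such that $\lambda+A$ is bijective and $\|(\lambda+A)^{-1}\|\le C/|\lambda|$ whenever $|\arg\lambda|\le\theta$ and $|\lambda|\ge R$. Then $-A$ generates an analytic $C_0$-semigroup of angle $\pi/2$, and
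$$e^{-tA}f=\lim_{n\to\infty}(1+tA/n)^{-n}f\qquad(t>0).$$

For completeness we recall why the form defining $S$ is closed and bounded below. Take $s\in(\alpha,2)$. By Hölder's inequality and (F1),
$$\int|x|^{-\alpha}|u|^2\le\big\||x|^{-\alpha}\big\|_{L^{N/s}(B)}\|u\|^2_{2N/(N-s)}+\|u\|_2^2\le C\|u\|_{H^1}^2 .$$
Applying this to $u(r\,\cdot)$ gives
$$\int|x|^{-\alpha}|u|^2\le C\big(r^{\delta}\|\nabla u\|_2^2+r^{-\alpha}\|u\|_2^2\big)\qquad(r>0), \tag{3}$$
and it suffices to take $r$ small. By Cauchy–Schwarz, (3) also shows that multiplication by $|x|^{-\alpha}$ is bounded from $H^1$ to $H^{-1}$.

## 3. Two elementary lemmas

**Lemma 1.** *Multiplication by $|x|^{-\alpha}$ is bounded from $W_*$ to $L^p$.*

*Proof.* Only the norm over $B$ needs to be estimated. Choose $s\in(\alpha,2)$ so close to $\alpha$ that the interval $(\alpha-N/p,\ s-N/p]$ contains no integer.

If $I=\emptyset$, then $s<N/p$. With $1/q=1/p-s/N$, Hölder's inequality and (F1) give
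$$\big\||x|^{-\alpha}v\big\|_{L^p(B)}\le\big\||x|^{-\alpha}\big\|_{L^{N/s}(B)}\|v\|_q\le C\|v\|_{W^{2,p}} .$$

If $I\ne\emptyset$, then $\gamma=s-N/p$ is positive and not an integer. All derivatives of $v\in W_*$ of order at most $\lfloor\gamma\rfloor=\lfloor\alpha-N/p\rfloor$ vanish at $0$. By (F1) and Taylor's formula,
$$|v(x)|\le C\|v\|_{W^{2,p}}|x|^\gamma\qquad(x\in B).$$
Finally, $|x|^{\gamma-\alpha}\in L^p(B)$ because $s>\alpha$. ∎

**Lemma 2.** *Let $|\beta|\le1$. Then $\eta\phi_\beta^c$ and $L_c(\eta\phi^c_\beta)$ are polynomials in $c$ whose coefficients are bounded functions with compact support. Moreover, $\eta\phi^c_\beta\in W^{1,q}$ whenever $1<q<\infty$ and $\alpha<N/q+1$. In particular, $\eta\phi_\beta^c\in H^1$.*

*Proof.* Put $\ell=|\beta|$ and $m=m_\ell$. For $t>0$ and $x\neq0$,
$$\Delta(x^\beta|x|^t)=t\,(t+N-2+2\ell)\,x^\beta|x|^{t-2}.$$
The pointwise derivatives of $x^\beta|x|^t$ of order at most two are also its distributional derivatives on $\mathbb R^N$. Indeed, they are locally integrable, and integration by parts on $\{|x|>\rho\}$ produces boundary terms of size $O(\rho^{N-2+t})$, which vanish as $\rho\to0$.

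Take $t=k\delta$ and note that $k\delta-2=(k-1)\delta-\alpha$. By the recursion in (1), the Laplacian of the $k$-th term of $\phi_\beta^c$ is $c|x|^{-\alpha}$ times the preceding term. The term with $k=0$ is harmonic. Hence the sum telescopes:
$$L_c\phi^c_\beta=a_{\ell,m}\,c^{m+1}x^\beta|x|^{m\delta-\alpha}.$$
This is locally bounded because $\ell+m\delta\ge\alpha$. In the identity
$$L_c(\eta\phi^c_\beta)=\eta L_c\phi^c_\beta-2\nabla\eta\cdot\nabla\phi^c_\beta-\phi^c_\beta\Delta\eta,$$
the last two terms are polynomials in $c$ with coefficients in $C_c^\infty(\mathbb R^N\setminus\{0\})$. Together with (1), this proves the first assertion. The second follows from $|\nabla(\eta\phi^c_\beta)|\le C(1+|x|^{1-\alpha})$. It applies to $q=2$ since $\alpha<2\le N/2+1$. ∎

## 4. Proof of the theorem

By the lemmas, $L_c$ maps $D_c$ into $L^p$. Let $A$ be the operator $L_c$ in $L^p$ with domain $D_c$.

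### Step 1. Small coupling

On the Banach space $X=W_*\times\mathbb C^I$ define, for a coupling constant $b$,
$$J_b(v,y)=v+\sum_{\beta\in I}y_\beta\,\eta\phi^b_\beta .$$
By (2), $J_b$ is a bijection of $X$ onto $D_b$. Set $T(\mu,b)=(\mu+L_b)J_b$, that is,
$$T(\mu,b)(v,y)=(\mu-\Delta)v+b|x|^{-\alpha}v+\sum_{\beta\in I}y_\beta\,(\mu+L_b)(\eta\phi^b_\beta). \tag{4}$$
By Lemmas 1 and 2, both $J_b$ and $T(\mu,b)$ are polynomials in $(\mu,b)$ whose coefficients are bounded operators from $X$ to $L^p$.

At $b=0$ we have $\phi^0_\beta=x^\beta$. So $J_0$ is an isomorphism of $X$ onto $W^{2,p}$, with inverse given by
$$y_\beta=\partial^\beta u(0),\qquad v=u-\eta\sum_{\beta\in I}y_\beta x^\beta .$$
By (F2), $T(\mu,0)=(\mu-\Delta)J_0$ is an isomorphism of $X$ onto $L^p$ for every $\mu\notin(-\infty,0]$.

Fix $\theta\in(\pi/2,\pi)$ and let $K=\{e^{i\tau}:|\tau|\le\theta\}$. By compactness, $\|T(\mu,0)^{-1}\|\le M$ on $K$ for some $M$. Choose $\varepsilon>0$ such that
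$$\|T(\mu,b)-T(\mu,0)\|\le\frac1{2M}\qquad(\mu\in K,\ |b|\le\varepsilon).$$
By the Neumann series, $T(\mu,b)$ is invertible for these $\mu$ and $b$, and its inverse has norm at most $2M$. Hence $\mu+L_b:D_b\to L^p$ is bijective, and its inverse $J_bT(\mu,b)^{-1}$ satisfies
$$\big\|J_bT(\mu,b)^{-1}\big\|_{L^p\to L^p}\le C_\theta\qquad(\mu\in K,\ |b|\le\varepsilon). \tag{5}$$

### Step 2. Dilation

Let $\lambda=r^2\mu$ with $r>0$ and $\mu\in K$. Put $b=cr^{-\delta}$ and $(Uu)(x)=u(rx)$. Then
$$(\lambda+L_c)U=r^2U(\mu+L_b),\qquad U\phi^b_\beta=r^{|\beta|}\phi^c_\beta,\qquad UW_*=W_* .$$
Since $D_c$ does not depend on the cutoff, the last two identities give $UD_b=D_c$.

Because $\delta>0$, we have $|b|\le\varepsilon$ for all large $r$. For such $r$, Step 1 shows that $\lambda+A:D_c\to L^p$ is bijective, with
$$(\lambda+A)^{-1}=r^{-2}\,U\,J_bT(\mu,b)^{-1}\,U^{-1}. \tag{6}$$
As $U$ is a scalar multiple of an isometry of $L^p$, (5) yields
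$$\|(\lambda+A)^{-1}\|\le C_\theta/|\lambda| .$$
The angle $\theta$ was arbitrary and $D_c$ is dense. By (F3), $-A$ generates an analytic $C_0$-semigroup of angle $\pi/2$ on $L^p$.

### Step 3. This semigroup extends $e^{-zS}$

Consider the Banach spaces
$$X_1=(W_*\cap H^1)\times\mathbb C^I,\qquad Y_1=L^p\cap H^{-1},$$
where each intersection carries the sum of the two norms. By (3), (4) and the lemmas, $T(1,b)$ is also a polynomial in $b$ with bounded coefficients from $X_1$ to $Y_1$. It is an isomorphism at $b=0$, since $J_0X_1=W^{2,p}\cap H^1$ and (F2) applies. Therefore $T(1,b)X_1=Y_1$ for small $|b|$. Also $J_bX_1\subset H^1$, by Lemma 2.

Let $f\in L^p\cap L^2$, and let $\lambda>0$ be large, independently of $f$. Dilations preserve $H^1$ and $L^p\cap L^2$, and the latter space lies in $Y_1$. So (6), with $\mu=1$, shows that $u=(\lambda+A)^{-1}f$ belongs to $H^1$. Since $L_cu=f-\lambda u\in L^2$, we get $u\in D(S)$ and
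$$(\lambda+A)^{-1}f=(\lambda+S)^{-1}f .$$

In particular, these resolvents preserve $L^p\cap L^2$, so their powers agree there. The limit formula in (F3) gives $e^{-tA}f=e^{-tS}f$ for $t>0$. Pairing with test functions and using the identity theorem extends this equality to $\operatorname{Re}z>0$. Thus $e^{-zA}$ is the required extension of $e^{-zS}$, and $S_p=A$.

### Step 4. The explicit forms (i)–(iii)

Cases (i) and (ii) are (2) written out. The inclusion in $W^{1,p}$ follows from Lemma 2.

In case (iii), $W_*=\{v\in W^{2,p}:v(0)=0,\ \nabla v(0)=0\}$, and it remains to check the standard identity $W_*=W^{2,p}_0$. The inclusion $\supset$ holds because $W_*$ is closed.

Conversely, the bounded projection $u\mapsto u-\eta\,(u(0)+x\cdot\nabla u(0))$ of $W^{2,p}$ onto $W_*$ preserves $C_c^\infty$. Hence $C_c^\infty\cap W_*$ is dense in $W_*$. For $v$ in this subspace, $|D^jv(x)|\le C|x|^{2-j}$ for $j=0,1,2$. The derivatives of $\eta(n\,\cdot)v$ of order at most two are therefore bounded uniformly in $n$, while their supports shrink to $\{0\}$. So the functions $(1-\eta(n\,\cdot))v\in C_c^\infty(\mathbb R^N\setminus\{0\})$ converge to $v$ in $W^{2,p}$. This completes the proof. ∎

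**Remark.** The lemmas and Steps 1 and 2 never use that $c$ is real. They therefore show that $-L_c$ with domain $D_c$ generates an analytic semigroup of angle $\pi/2$ on $L^p$ for every $c\in\mathbb C$. Moreover, $J_c$ is a bounded bijection from $X$ onto $D_c$ with the graph norm. By the open mapping theorem, the graph norm of $v+\sum y_\beta\eta\phi^c_\beta$ is equivalent to $\|v\|_{W^{2,p}}+\sum|y_\beta|$.
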